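# Keyless Covert Communication via Action-Dependent States Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks which discrete memoryless channels (DMCs) with action-dependent state information (ADSI) at the transmitter support a positive covert rate when the secret key has negligible rate. We prove that no algorithm can answer this question. From any Turing machine we compute a finite channel with rational transition probabilities. If the machine halts, the channel carries one covert bit per use, with causal ADSI and no key. If it does not halt, the number of covert bits grows at most linearly with the key length, even with non-causal ADSI. Hence neither the covert capacity nor its positivity has a computable characterization. The proof reduces from the subgroup tests of Bowen, Chapman, Lubotzky and Vidick. It rests on two new results: a linear stability theorem for a sampling inequality, and a comparison of channels that holds at every block length with no additive error.

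## I. Introduction

Encryption hides the content of a message but not the fact that it was sent. In covert communication, a warden must be unable to distinguish a transmission from silence. Over most channels only $O(\sqrt N)$ bits can be sent covertly in $N$ uses [2]–[4]. Positive rates are known in the following situations.

1. The innocent symbol can be imitated by a mixture of other inputs [4]. The trade-off between covert rate and key rate then has a single-letter formula [5].
2. The warden is uncertain about its noise, or a friendly jammer is present [6], [7].
3. The transmitter knows a random state of the channel [8], [9].

The third situation is the subject of this paper. Lee, Wang, Khisti and Wornell [8] found the covert capacity when the key is long enough. ZivariFard, Bloch and Nosratinia [9] gave inner and outer bounds for keys of negligible rate. ZivariFard and Wang [1] extended these bounds to Weissman's model [10], in which the transmitter first chooses actions that influence the state. Their bounds meet only in special cases. They leave open the question behind this line of work: on which channels can the square-root law be beaten without a key of positive rate?

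We show that this question is undecidable, for causal and for non-causal ADSI. It stays undecidable under the promise that the capacity is either zero or at least one bit.

Undecidability is known for channels with memory [11], [12], for network coding [13], and for certain quantum and entanglement-assisted coding problems [14], [15]. Our channel is classical, finite and memoryless, with one transmitter and one receiver. Moreover, the undecidable property is positivity, which in memoryless problems usually has a simple criterion even when the capacity is unknown.

The hardness comes from subgroup tests [16], [17], which build on $\mathrm{MIP}^*=\mathrm{RE}$ [18]. The transmitter copies state bits into later inputs, and the pattern of copies encodes a tuple of permutations. The gain from copying resembles the two-letter gain of Nair and Yazdanpanah [19]. The main difficulty is to rule out every other code. For this we borrow:

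- the decomposition of a law into a low-information mixture, as in [20];
- the spectral method for intersecting families [21] and the Friedgut–Kalai–Naor (FKN) theorem [22], [23];
- the letter-by-letter replacement of noise by erasures, as in [24];
- a query procedure inspired by density-restoring partitions [25].

*Notation:* Logarithms are in base 2, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. When a random variable $W$ has a designated reference law $\nu$, we write $\mathbb D(W)=D(P_W\|\nu)$ and $\mathbb D(W|U)=\mathbb E\,D(P_{W|U}\|\nu)$. Bits have the uniform reference, and tuples have the product reference. Random index sets are independent of the variables they index, and all information quantities are averaged over them.

Section II gives the model and Section III the main results. Section IV constructs the channel and proves the main theorem, and Section V concludes. The lemmas are proved in the appendices.

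## II. System Model

We use the model of [1]. A channel consists of finite alphabets $\mathcal A,\mathcal S,\mathcal X,\mathcal Y,\mathcal Z$, memoryless laws $Q_{S|A}$ and $W_{YZ|XS}$, and innocent symbols $a_0\in\mathcal A$ and $x_0\in\mathcal X$. The receiver observes $Y$ and the warden observes $Z$. The law of $Z$ under the innocent symbols is $Q_0$.

**Definition 1.** A code of length $N$ consists of:

- a uniform message $M\in\mathcal M$ and an independent uniform key $K\in\mathcal K$;
- a stochastic action encoder, which generates $A^N$ from $(M,K)$;
- a stochastic channel encoder, which generates $X_t$ from $(M,K,A^N,X^{t-1})$ and either $S^N$ (non-causal ADSI) or $S^t$ (causal ADSI);
- a decoder, which estimates $M$ from $(Y^N,K)$ with error probability $P_e$.

A rate $R$ is achievable if some sequence of codes satisfies
$$\liminf\tfrac1N\log|\mathcal M|\ge R,\qquad \tfrac1N\log|\mathcal K|\to0,\qquad P_e\to0,\qquad D(P_{Z^N}\|Q_0^{\otimes N})\to0 .$$
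The suprema of the achievable rates are $C_{\text{AD-NC}}$ and $C_{\text{AD-C}}$.

We often use the following standard consequences of the chain rule and Shearer's inequality [26]. They also hold conditionally.

**Lemma 1.** Let $W=(W_j)_j$ have a product reference law. Then $\sum_j\mathbb D(W_j)\le\mathbb D(W)$. If a random set $\mathcal J$ contains each index with probability at most $p$, then $\mathbb D(W_{\mathcal J})\le p\,\mathbb D(W)$. If it contains the indices independently with probability $p$, then $\mathbb D(W_{\mathcal J})$ is convex in $p$, with derivative $\sum_j\mathbb D(W_j|W_{\mathcal J\setminus j})$.

## III. Main Results

### A. Undecidability

**Theorem 1.** There is an algorithm that maps a Turing machine $\mathsf M$ to a rational $\eta\in(0,1)$ and a channel with rational transition probabilities, whose $Q_0$ has full support, such that the following hold.

(i) If $\mathsf M$ halts, then one bit per channel use is achievable with causal ADSI and no key.

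(ii) If $\mathsf M$ does not halt, then every code, even with non-causal ADSI, satisfies
$$(1-\eta-P_e)\log|\mathcal M|\le 1+\log|\mathcal K|+D(P_{Z^N}\|Q_0^{\otimes N}).\tag{1}$$
In particular, $C_{\text{AD-C}}=C_{\text{AD-NC}}=0$.

Theorem 1 is proved in Section IV. Call a function of the channel *upper semicomputable* if an algorithm can list rationals that decrease to its value.

**Corollary 1.** Let $C$ be $C_{\text{AD-C}}$ or $C_{\text{AD-NC}}$.

(a) No algorithm decides whether $C>0$. No algorithm approximates $C$ within $1/3$ bit or within any multiplicative factor.

(b) For every upper semicomputable upper bound $B\ge C$, there is a channel with $C=0$ and $B\ge1$.

*Proof.* Any algorithm as in (a) would decide the halting problem. If (b) failed, the channel of $\mathsf M$ would have $B<1$ exactly when $\mathsf M$ does not halt. The non-halting machines could then be enumerated. ∎

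**Remark 1 (Single-Letter Bounds).** Consider the maximum of an information expression under non-strict information constraints, with computable bounds on the auxiliary alphabets. Searching finer and finer grids with relaxed constraints shows that it is upper semicomputable. So no such expression equals the capacity, or even vanishes on the same channels. This covers [1, Theorems 2 and 4] and every finite-letter refinement of that form.

**Remark 2 (The Role of the Key).** Theorem 1 does not depend on how a negligible key is defined. In case (i) no key is used. In case (ii) a keyless code carries $O(1)$ bits in total, and a key of $O(\sqrt N)$ bits allows only $O(\sqrt N)$ covert bits.

**Remark 3 (The Role of the Actions).** Part (ii) uses the fact that the actions are chosen without observing the states, as in [1, Definition 1] and [10]. We do not prove the theorem for actions adapted to past states, or for channels without actions.

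### B. Intuition and an Example

*1) Example (copying the state).* Let there be no action, and let $S$ be a uniform bit. The input is a bit, and $x_0$ acts as a uniformly random bit. The warden sees $Z=X$. The receiver sees $S$ or $X$, each with probability $1/2$, and knows which.

Every auxiliary variable $U$ satisfies $I(U;Y)-I(U;S)=I(U;Z)-I(U;Y)$. The inner bounds of [1] need the left side to be positive and the right side to be non-positive, so they give no positive rate.

Now send a uniform $X_1$ and then $X_2=S_1\oplus b$, where $b$ is a coded message bit. The warden sees uniform bits, and the receiver learns $b$ with probability $1/4$. The keyless capacity is therefore at least $1/8$.

*2) Why is positivity undecidable?* Copies link different channel uses into a graph. We let the receiver occasionally see parities of state bits and of input bits. These produce an extra gain when prescribed cycles of the graph close, and the best gain per state symbol encodes the halting problem.

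To turn this into a question of positivity, every state symbol that is used must carry a fixed cost. The actions supply it. The receiver is shown the state only under a rare action, and the warden occasionally sees the action. We set the cost between the gains of the halting and non-halting cases.

## IV. Construction of the Channel

### A. Subgroup Tests

Let $\Sigma$ be a finite set of generators. A *$\Sigma$-set* is a finite nonempty set $\Omega$ with one permutation for each generator, so that words act on $\Omega$. Let $\mathcal W_0$ be a finite nonempty set of nontrivial reduced words, and let $\mathcal P$ be a family of subsets of $\mathcal W_0$. A point $v\in\Omega$ is *satisfied* if $\{w\in\mathcal W_0:wv=v\}\in\mathcal P$.

**Theorem 2** ([16, Section 7], [17])**.** From $\mathsf M$ one can compute $\Sigma,\mathcal W_0,\mathcal P$ and a rational $\lambda_0\in(0,1)$ with the following properties. If $\mathsf M$ halts, there are $\Sigma$-sets whose fraction of satisfied points is arbitrarily close to 1. Otherwise, at least a fraction $\lambda_0$ of the points of every $\Sigma$-set are unsatisfied.

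In the terms of [16], the computed test has sofic value 1 in the first case and less than $1-\lambda_0$ in the second. Here $\mathcal P$ consists of the patterns that pass all challenges of positive probability. If $\mathcal P$ is empty, then $\mathsf M$ does not halt, and we output a channel with constant outputs. Assume from now on that $\mathcal P$ is nonempty.

### B. Cells and Views

Let $\mathcal W$ be the set of suffixes of words in $\mathcal W_0$, including the empty word $1$. Introduce *ports* $b_w$ for $w\in\mathcal W$ and $e_s$ for $s\in\Sigma\cup\Sigma^{-1}$. Each *test* below has two state roles and two input roles, and each role has a set of ports.

| Test | State roles | Input roles |
|---|---|---|
| Identity: two tests for each port $p$ | $\{p\}$, $\emptyset$ | $\{p\}$, $\emptyset$ |
| Step: each reduced word $sw\in\mathcal W$, $s$ a letter | $\{b_w,e_s\}$, $\{b_{sw},e_{s^{-1}}\}$ | $\{b_w,b_{sw}\}$, $\{e_s,e_{s^{-1}}\}$ |
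| Fix: each $w\in\mathcal W_0$ | $\{b_1,b_w\}$, $\emptyset$ | $\{b_1,b_w\}$, $\emptyset$ |
| Move: each $w\in\mathcal W_0$ and color in $\{1,2,3\}$ | $\{b_1\}$, $\{b_w\}$ | $\{b_1,b_w\}$, $\emptyset$ |

Give each role an integer *size* of at least 3, subject to two conditions.

- In each test, the state roles and the input roles have the same total size.
- In every other nonempty multiset of at most four roles, the two totals differ by at least 20.

The forbidden equalities define finitely many proper subspaces of the solution space of the required ones. So such sizes exist and can be found by search.

A *cell* is a string of $k$ bits, with one bit for each port. A *check* for a role is a set of bits of the cell that has the size of the role. It consists of the ports of the role and of padding bits that belong to no other check. An *input cell* has one check for every input role.

A *state cell* has a *type*. The type consists of a set $P\in\mathcal P$ and, for each $w\in\mathcal W_0\setminus P$, two distinct colors, called outgoing and incoming. The cell has checks for:

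- both state roles of every identity test and step test;
- both state roles of the fix test of each $w\in P$;
- for each $w\notin P$, the first state role of the move test of $w$ with the outgoing color, and the second state role of the one with the incoming color.

All types have the same number $d$ of checks, and idle bits make $k$ the same for all cells. Let $\mathcal T$ be the set of types.

Given $n$ state cells with types and $n'\ge n$ input cells, a *matching* is an injection $\sigma$ from the state bits to the input bits. We identify each state bit with its image. For a set $\mathcal C$ of checks, let $\partial\mathcal C$ be the set of bits covered an odd number of times. A *closed quadruple* is a set of four checks with $\partial\mathcal C=\emptyset$.

**Lemma 2.** Let $\lambda_1=\lambda_0/\sum_{w\in\mathcal W_0}(|w|+1)$. If $\mathsf M$ halts, there are matchings with $n=n'$ whose number of closed quadruples, divided by $n$, is arbitrarily close to $d/2$. Otherwise, every matching has at most $(d-\lambda_1)n/2$ closed quadruples.

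Lemma 2 is proved in Appendix A.

Fix $\epsilon>0$ and put $\delta=\epsilon^3$. A random *pattern* selects each bit of a cell with probability $\epsilon$ and each check with probability $\delta$, independently. The *view* of the cell consists of the pattern, the selected bits, and the parities of the selected checks. The *enhanced view* also shows the whole cell with probability $\delta^5$. Different cells have independent patterns. The reference law of a view is its law when the cell is uniform.

**Lemma 3.** One can compute rationals $\epsilon$ and $0<\gamma_0<\gamma_1$ such that each pattern is empty with probability at least $1/2$ and the following hold. Here $\Xi$ and $X$ denote the contents of the state cells and of the input cells.

(i) If $\mathsf M$ halts, there is a matching with $n=n'\ge1$ such that, for uniform $\Xi$ and $X_\sigma=\Xi$, the state views and the input views have mutual information at least $\gamma_1n$.

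(ii) If $\mathsf M$ does not halt, then for all $n\le n'$, all types, and every joint law of $(\Xi,X)$,
$$\mathbb D(\text{enhanced views})\le\gamma_0n+\tfrac12\mathbb D(\Xi)+\tfrac12\mathbb D(X).\tag{2}$$

Lemma 3 is proved in Appendix C, using the stability result of Appendix B.

### C. The Channel

Let $\ell,c,m$ be positive integers, and put $\lambda=(c+2)/m<1$.

- **State.** $S=(F,\Xi)$, with $F\in\{0\}\cup\mathcal T$. The string $\Xi\in\{0,1\}^{k\ell}$ is uniform and independent of $(A,F)$.
- **Action.** $\mathcal A=\{a_0,0\}\cup\mathcal T$. If $A\ne a_0$, then $F=A$. If $A=a_0$, then $F$ is a uniform type with probability $2^{-m}$ and is $0$ otherwise.
- **Input.** $\mathcal X=\{x_0\}\cup\{0,1\}^{k\ell}$. The channel replaces $x_0$ by a uniform string. From now on $X$ denotes the input after this replacement.
- **Receiver.** $Y=(Y',Y'')$. The part $Y''$ consists of the views of $X$, read as $\ell$ input cells. If $F\ne0$, then $Y'$ consists of $F$ and the views of $\Xi$, read as $\ell$ state cells of type $F$. If $F=0$, then $Y'$ is produced in the same way from a fresh uniform type and fresh uniform bits.
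- **Warden.** $Z=(X,S)$ with probability $\lambda$, and $Z=X$ otherwise.

The reference laws of $S$, $Y'$, $Y''$ and $Z$ are their laws under the innocent symbols. We call the first two $\rho$ and $P'_0$. Note that $P_0'$ does not depend on $m$.

**Lemma 4.** One can compute a positive integer $C_0$ from $\mathsf M$ and then, for any $\ell$ and $c\ge\ell\gamma_0+C_0$, an integer $m_0$, with the following property. If $\mathsf M$ does not halt and $m\ge m_0$, then
$$\mathbb D(Y^N)\le\frac{c+1}{c+2}\,\mathbb D(Z^N)\tag{3}$$
for every $N$ and every law of $(F^N,\Xi^N,X^N)$ in which $\Xi^N$ is uniform and independent of $F^N$.

Lemma 4 is proved in Appendix D. It is essential that (3) has no additive error. An error proportional to $N$, however small, would leave room for a positive rate.

### D. Proof of Theorem 1

Choose $\ell$ with $\ell(\gamma_1-\gamma_0)\ge C_0+6$, and set $c=\lceil\ell\gamma_0\rceil+C_0$. Then $\ell\gamma_1\ge c+5$. Put $r=k\ell|\mathcal T|2^m$, and choose $m\ge m_0$ so large that $\lambda<1$ and
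$$\lambda\big(\log(r+1)+k\ell\big)\le c+3.\tag{4}$$
This is possible because the left side tends to $c+2$. The algorithm outputs $\eta=(c+1)/(c+2)$ and the product of $r+1$ independent copies of the channel.

*1) The machine does not halt.* Given $(M,K)$, the strings $\Xi$ are uniform and independent of the variables $F$. So Lemma 4 applies to the $(r+1)N$ component uses. With Fano's inequality,
$$(1-P_e)\log|\mathcal M|-1\le\mathbb D(Y^N|M,K)\le\eta\,\mathbb D(Z^N|M,K)=\eta\big[I(M,K;Z^N)+\mathbb D(Z^N)\big].$$
Since $I(M,K;Z^N)\le\log|\mathcal M|+\log|\mathcal K|$, this gives (1).

*2) The machine halts.* Take the matching of Lemma 3(i), with types $\tau_1,\dots,\tau_n$. On one copy of the channel, form a block of $n$ groups of $r$ uses, followed by $n$ final uses.

Draw the actions independently from the $F$-marginal of $\rho$. In group $v$, select the first use whose action is $\tau_v$. A group has no such use with probability at most $e^{-k\ell}\le1/(k\ell)$.

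Send uniform inputs during the groups. In the final uses, send the selected strings $\Xi$, rearranged by $\sigma$ in each of the $\ell$ layers and added to a uniform mask. A failed group contributes fresh uniform bits instead. This encoder is causal.

Let $U$ consist of the selected positions and the mask. Because of the mask, the block outputs $\mathbf Y$ and $\mathbf Z$ have exactly their reference laws. Let $\mathcal R$ be the set of uses in which the warden sees the state. By Lemma 1 and (4),
$$I(U;\mathbf Z)=\mathbb D(S_{\mathcal R}|U)+\mathbb D(\mathbf X|S_{\mathcal R},U)\le\lambda n\log(r+1)+\lambda nk\ell\le n(c+3).$$
A failed group removes at most $k\ell$ bits of the mutual information provided by Lemma 3(i). Hence
$$I(U;\mathbf Y)=\mathbb D(\mathbf Y|U)\ge n(\ell\gamma_1-1)\ge n(c+4).$$

Drawing the actions from their conditional law given $U$ defines a DMC from $U$ to $(\mathbf Y,\mathbf Z)$. For any DMC and any rate strictly between $I(U;\mathbf Z)$ and $I(U;\mathbf Y)$, there are keyless codes for which both the error probability and the divergence of the warden's output from the i.i.d. law $P_{\mathbf Z}$ tend to zero [27]. Thus each copy achieves a rate above $1/(r+1)$, and the product achieves one bit. ∎

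## V. Conclusions

It is undecidable whether a finite channel with action-dependent states supports keyless covert communication at a positive rate. The gap between the known inner and outer bounds therefore cannot be closed by any computable formula, and exact results must be confined to special classes of channels. Our alphabets are very large. We do not know whether positivity is undecidable for small alphabets or in the two models of Remark 3.

## Appendix A: Proof of Lemma 2

Among the state checks only port bits can cancel, and the same holds among the input checks. Four checks contain at most eight ports. The choice of sizes therefore gives
$$|\partial\mathcal C|\ge10\quad\text{if }1\le|\mathcal C|\le4\text{ and }\mathcal C\text{ does not consist of the four roles of one test.}\tag{5}$$
So a closed quadruple consists of the four roles of one test, and it is connected under intersection. The state checks of one test are pairwise disjoint, and so are its input checks. A closed quadruple is thus a connected component of the checks of its test. In particular, each check lies in at most one closed quadruple.

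### A. The Machine Halts

Take a $\Sigma$-set in which almost all points are satisfied. For each $w\in\mathcal W_0$, color the arrows $v\to wv$ with $wv\ne v$ by three colors, so that consecutive arrows differ. This gives every satisfied point a type. Give the other points arbitrary types.

Use one state cell and one input cell for each point. For $w\in\mathcal W$ and $s\in\Sigma$, match the ports $b_w$, $e_s$ and $e_{s^{-1}}$ of input cell $v$ to the same ports of the state cells $wv$, $v$ and $sv$, respectively.

These ports group all the identity and step checks into disjoint quadruples, in which the two sides have the same ports. The same holds for the fix checks of satisfied points, and for the move checks along arrows between satisfied points. In each quadruple the two sides have equally many padding bits, and we match them to each other. Match the remaining bits arbitrarily. Almost all of the $dn$ state checks now lie in closed quadruples.

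### B. The Machine Does Not Halt

Call a state cell *good* if all its checks lie in closed quadruples. Let $t$ be the number of other state cells. There are at most $(dn-t)/2$ closed quadruples, so it suffices to show that $t\ge\lambda_1n$.

The image of port $p$ of a good cell $u$ lies in an input check of each of the two identity tests of $p$. It is therefore port $p$ of some input cell $x_p(u)$. Each map $x_p$ is injective.

For good $u$ and $u'$, set $su=u'$ when $x_{e_s}(u)=x_{e_{s^{-1}}}(u')$. These are partial injections, and those of $s$ and $s^{-1}$ are inverse to each other. Extend them to permutations. This makes the state cells a $\Sigma$-set.

We claim that for each $w\in\mathcal W$, all but $(|w|+1)t$ cells $v$ satisfy
$$v\text{ and }wv\text{ are good},\qquad x_{b_w}(wv)=x_{b_1}(v).\tag{6}$$
This is clear for $w=1$. Suppose that (6) holds for $v$ and $w$, and let $sw\in\mathcal W$. The first check of this step test at $u=wv$ lies in a closed quadruple, whose second state check is at some cell $u'$. The map $u\mapsto u'$ is injective, so $u'$ is good with at most $t$ exceptions. In that case $x_{b_{sw}}(u')=x_{b_w}(u)$ and $u'=su$. This proves the claim.

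Let $v$ satisfy (6) for all $w\in\mathcal W_0$, and let $P$ be the set in its type.

- If $w\in P$, the fix test gives $x_{b_w}(v)=x_{b_1}(v)$. By (6), $wv=v$.
- If $w\notin P$ and $wv=v$, then by (6) the quadruple of the outgoing move check of $v$ covers port $b_w$ of $v$. The incoming and outgoing colors of $v$ would then agree, which is impossible.

So $v$ is satisfied. Theorem 2 now gives $t\sum_{w\in\mathcal W_0}(|w|+1)\ge\lambda_0n$. ∎

## Appendix B: Stability of a Sampling Inequality

Let $\Xi$ and $X$ be random strings of $n$ and $n'\ge n$ bits. Let $\mathcal I$ and $\mathcal J$ contain their indices independently, with probabilities $\alpha$ and $\beta$. Define
$$f(\alpha,\beta)=\mathbb D(\Xi_{\mathcal I},X_{\mathcal J}),\qquad \Delta=\frac n{16}-f\big(\tfrac14,\tfrac14\big)+\frac{\mathbb D(\Xi)+\mathbb D(X)}3 .$$
If $X$ is uniform and contains a rearranged copy of $\Xi$, then $\Delta=0$. The next lemma says that every law is within $O(\Delta)$ bits of such a copy.

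**Lemma 5.** We have $\mathbb D(\Xi)+\mathbb D(X)\le12\Delta$. Moreover, there are a finite random variable $U$ and injections $\sigma_U$ such that
$$I(U;\Xi,X)+H(\Xi\oplus X_{\sigma_U}|U)\le C_*\Delta,$$
where $C_*$ is an absolute constant.

In this appendix, bits take the values $\pm1$, $G=(\Xi,X)$, and all implied constants are absolute.

### A. Reduction to Irreducible Laws

By Lemma 1, $f$ is convex in each argument, and
$$f(\alpha,0)\le\alpha\mathbb D(\Xi),\quad f(0,\beta)\le\beta\mathbb D(X),\quad f(\alpha,1)\le\alpha n+\mathbb D(X),\quad f(1,\beta)\le\beta n+\mathbb D(\Xi).\tag{7}$$
The first claim follows from $f(\frac14,\frac14)\le\frac34f(\frac14,0)+\frac14f(\frac14,1)$.

Choose $U$ to minimize $\mathbb E\,\Delta(P_{G|U})+I(U;G)/6$. By Carathéodory's theorem a finite minimizer exists. Then $I(U;G)\le6\Delta$ and $\mathbb E\,\Delta(P_{G|U})\le\Delta$.

Let $O$ be the sample of $G$ at rates $(\frac14,\frac14)$. Conditioning on a further variable $U'$ lowers $\Delta$ on average by at least $I(U';O)-\frac23I(U';G)$. By minimality, each law $P_{G|U=u}$ therefore satisfies
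$$H(U'|O)\ge H(U')/6\quad\text{for every function }U'\text{ of }G.\tag{8}$$
It suffices to find, for a law satisfying (8), a single injection $\sigma$ with $\sum_iH(E_i)=O(\Delta)$, where $E_i=\Xi_iX_{\sigma(i)}$.

Let $p_i=\min_{j,\pm}\mathbb P(\Xi_i\ne\pm X_j)$, and let $p_0$ be a small absolute constant. Put $\mathcal D=\{i:p_i>p_0\}$. Assign each $i\notin\mathcal D$ to a minimizing $j$. Keep one $i$ for each $j$ that is used, and call the set of kept indices $\mathcal N$. A discarded bit agrees with a kept bit, up to sign, with probability at least $1-2p_0$. So at most $2\mathbb D(\Xi)$ bits are discarded.

Extend the assignment on $\mathcal N$ to an injection $\sigma$, and put
$$T=\sum_{i\in\mathcal N}h(p_i)+n-|\mathcal N|\ \ge\ \sum_iH(E_i).$$
We must show that $T=O(\Delta)$.

Fix $\beta=1/10$, let $\alpha\le1/100$, and put $\zeta=\Delta+\alpha T$. We have $f(\frac14,\frac14)\ge n/16-\Delta$. Extrapolating by convexity and (7), first in $\alpha$ and then in $\beta$, gives $f(\alpha,\beta)\ge\alpha\beta n-O(\Delta)$. By convexity again,
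$$\sum_i\mathbb D(\Xi_i|\Xi_{\mathcal I\setminus i},X_{\mathcal J})=\partial_\alpha f(\alpha,\beta)\ge\beta n-O(\Delta/\alpha).\tag{9}$$

Define the *context* $V=(\mathcal I,\Xi_{\mathcal I},X_{\sigma(\mathcal I)})$. Its two strings determine each other given $E_{\mathcal I}$, whose entropy is at most $\alpha T$. Hence
$$\mathbb D(X_{\sigma(\mathcal I)^c}|V)=O(\zeta),\qquad\mathbb D(\Xi_{\mathcal D}|V)=O(\zeta).\tag{10}$$

### B. Bits That Have a Near Copy

Let $i\in\mathcal N$ and $j=\sigma(i)$. Put $O_i=(\Xi_{\mathcal I\setminus i},X_{\mathcal J\setminus j})$ and $d_i=\mathbb D(X_j|O_i)$. By (10) and Lemma 1, $\sum_id_i=O(\zeta)$.

A bit with mean $x$ has divergence between $x^2/2$ and $x^2$. It equals $x^2$ only for $x\in\{0,\pm1\}$.

Let $q$ be the conditional probability, given $O_i$, of the rare value of $E_i$. Let $x$ be the conditional mean of $X_j$. Further conditioning on $E_i$ gives a mean whose expected square is at most $4x^2+3q$. Therefore $\mathbb D(X_j|O_i,E_i)=O(d_i+p_i)$. This quantity bounds both $\mathbb D(\Xi_i|O_i)$ and $I(E_i;X_j|O_i)$.

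Using (8), and taking $p_0$ small enough, we obtain
$$\begin{aligned}\mathbb D(\Xi_i|\Xi_{\mathcal I\setminus i},X_{\mathcal J})&=\beta\big[1-H(E_i|O_i,X_j)\big]+(1-\beta)\mathbb D(\Xi_i|O_i)\\&\le\beta-\tfrac\beta6h(p_i)+O(d_i+p_i)\le\beta-\tfrac{\beta}{12}h(p_i)+O(d_i).\end{aligned}\tag{11}$$

### C. Bits That Have No Near Copy

We claim that there is an absolute $\kappa>0$, independent of $\alpha$, such that
$$\sum_{i\in\mathcal D}\mathbb D(\Xi_i|V,X_{\mathcal J})\le(\beta-\kappa)|\mathcal D|+\zeta/\kappa.\tag{12}$$
Suppose not. Then there is a sequence of instances with $\zeta=o(|\mathcal D|)$ in which the sum is at least $(\beta-o(1))|\mathcal D|$. Let $i$ be uniform on $\mathcal D$, and write $\mu(\mathcal J)=\mathbb E[\Xi_i|V,X_{\mathcal J}]$. Expectations below include $i$.

*Step 1: A second-moment bound.* Let $\mathcal J$ have any rate $b\in[0.1,0.11]$. Let $W(\mathcal J)$ be a function of $(G,\mathcal I,\mathcal J)$ with $H(W(\mathcal J)|V,X_{\mathcal J})=o(|\mathcal D|)$. Put $\mu^+(\mathcal J)=\mathbb E[\Xi_i|V,X_{\mathcal J},W(\mathcal J)]$.

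Draw disjoint sets $\mathcal J$ and $\mathcal J'$, each of rate $b$, independently across indices. By (10), the two corresponding observations have mutual information $o(|\mathcal D|)$ given $V$. Sample a copy of $\Xi_{\mathcal D}$ from the posterior of each observation. By (10) and data processing, the pair of copies has divergence $o(|\mathcal D|)$ from uniform. Lemma 1 and Pinsker's inequality give $\mathbb E\,\mu^+(\mathcal J)\mu^+(\mathcal J')=o(1)$.

For fixed $(i,G,\mathcal I)$, expand $g(\mathcal J)=\Xi_i\mu^+(\mathcal J)$ in the $b$-biased Fourier basis. Let $w_0,w_1,w_2$ be its expected weights at level 0, at level 1, and above level 1. Put $u=\mathbb Eg=\mathbb Eg^2=w_0+w_1+w_2$, so that $w_0\ge u^2$.

Under the disjoint coupling, level $j$ has eigenvalue $(-z)^j$, where $z=b/(1-b)$. Hence
$$o(1)\ge w_0-zw_1-z^3w_2=(1+z)(w_0-bu)+(z-z^3)w_2.\tag{13}$$
In particular, uniformly in $b$,
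$$\mathbb E(\mu^+)^2\le b+o(1).\tag{14}$$

*Step 2: One input bit decides.* Take $b=\beta$ and no $W$. Then
$$\beta-o(1)\le\mathbb D(\Xi_i|V,X_{\mathcal J})\le\mathbb E\mu^2\le\beta+o(1).$$
So $\mu$ is within $o(1)$ of $\{0,\pm1\}$ in mean square, and $g=\Xi_i\mu$ is within $o(1)$ of $\{0,1\}$. By (13), $w_2\to0$, and the mean of $g$ over $\mathcal J$ tends to $\beta$ in probability.

The biased FKN theorem [22], [23] states that, for a fixed bias, a Boolean function with weight $o(1)$ above level 1 is $o(1)$-close to a function of one coordinate, uniformly in the dimension. The only such Boolean functions with mean near $\beta$ are the coordinates themselves. So there is an index $J=J(i,G,\mathcal I)$ with
$$\mathbb E\big(\mu(\mathcal J)-\Xi_i\mathbb 1\{J\in\mathcal J\}\big)^2=o(1).\tag{15}$$

Let $\mathcal I'$ be an independent copy of $\mathcal I$. The bounds (10), and hence (14), also hold for the context of $\mathcal I\cup\mathcal I'$. By orthogonality, the posterior means for $\mathcal I$ and for $\mathcal I'$ are both close to the posterior mean for $\mathcal I\cup\mathcal I'$. Their indices $J$ therefore agree with probability $1-o(1)$. So we may take $J$ to depend only on $(i,G)$.

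*Step 3: No other input bit matters.* Let $v(b)=\mathbb E\mu^2$ at rate $b$. We have $v(\beta)\ge\beta-o(1)$ and $v(b)\le b+o(1)$. The mean value theorem gives a rate $b=\beta+o(1)$, $b\ge\beta$, with $v'(b)\le1+o(1)$. We use this rate from now on. By nesting the two samples and orthogonality, (15) still holds.

For $j\notin\mathcal J$, put $\partial_j=\mu(\mathcal J\cup j)-\mu(\mathcal J)$. Then
$$\mathbb E\sum_{j\notin\mathcal J}\partial_j^2=(1-b)v'(b)\le1-b+o(1).$$
By (15), the term $j=J$ alone contributes $1-b-o(1)$. So with probability $1-o(1)$,
$$|\partial_j|<\tfrac14\ \text{ for all }j\notin\mathcal J\cup\{J\},\qquad |\partial_J-\Xi_i|<\tfrac14\ \text{ if }J\notin\mathcal J.\tag{16}$$

*Step 4: The sample identifies $J$.* Let $x_j=\mathbb E[X_j|V,X_{\mathcal J}]$, and let $\mathcal B$ be the set of $j\notin\mathcal J\cup\sigma(\mathcal I)$ with $|x_j|>1/4$. By (10), $\mathbb E|\mathcal B|=o(|\mathcal D|)$. We may therefore take $W(\mathcal J)=X_{\mathcal B}$ in Step 1.

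This extra observation determines $\partial_j$ for all $j\in\mathcal B$. By (15) and (16), it yields an estimate that equals $\Xi_i\mathbb 1\{J\in\mathcal J\cup\mathcal B\}$ with probability $1-o(1)$. Thus $\mathbb E(\mu^+)^2\ge b+\mathbb P(J\in\mathcal B)-o(1)$. By (14), $\mathbb P(J\in\mathcal B)=o(1)$.

For $j\notin\mathcal J\cup\sigma(\mathcal I)\cup\mathcal B$, the conditional covariance of $\Xi_i$ and $X_j$ given $(V,X_{\mathcal J})$ equals $\partial_jX_j(1+X_jx_j)$. By (16), its modulus exceeds $1/2$ exactly when $j=J$, and its sign is then $\Xi_iX_J$. Also, $\partial_j=0$ for $j\in\sigma(\mathcal I)$.

One of two disjoint samples $\mathcal J,\mathcal J'$ must miss $J$. So $\Phi=(J,\Xi_iX_J)$ can be recovered from $(V,X_{\mathcal J},X_{\mathcal J'})$ with probability $1-o(1)$. This observation can be simulated from $O$, because $\alpha\le1/16$ and $\alpha+2b\le1/4$.

Fix an $i$ for which the recovery error is $o(1)$. By Fano's inequality and (8), every binary function of $\Phi$ has entropy $o(1)$, uniformly. So $\Phi$ takes a single value with probability $1-o(1)$. This means $p_i\to0$, contradicting $i\in\mathcal D$. Thus (12) holds.

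### D. Completing the Proof

Insert (11) and (12) into (9), and bound the term of each discarded bit by 1. This gives $T=O(\Delta/\alpha+\alpha T)$. Taking $\alpha$ to be a small absolute constant yields $T=O(\Delta)$. ∎

## Appendix C: Proof of Lemma 3

Here the implied constants are computable from the cells and from an integer upper bound on $C_*$, which is built into the algorithm. Set
$$\gamma_0=k\epsilon^2+\delta^4\Big(\frac d2-\frac{\lambda_1}4\Big),\qquad\gamma_1=k\epsilon^2+\delta^4\Big(\frac d2-\frac{\lambda_1}8\Big).$$
Fix a matching $\sigma$, and let $\mathcal I$ and $\mathcal J$ be the selected state bits and input bits. Let $\mathcal V_\Xi$ and $\mathcal V_X$ be the $\mathbb F_2$-spans of the linear forms shown by the state views and by the input views. Both are regarded as forms in the input bits.

### A. The Machine Halts

The mutual information equals $\mathbb E\dim(\mathcal V_\Xi\cap\mathcal V_X)$. The intersection contains each bit of $\sigma(\mathcal I)\cap\mathcal J$. For each closed quadruple whose four checks are selected, it also contains the sum of the two state checks.

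Designate one state padding bit in each closed quadruple, and drop the quadruple if that bit lies in $\sigma(\mathcal I)\cap\mathcal J$. The remaining forms are linearly independent. With $q$ closed quadruples, the mutual information is therefore at least $k\epsilon^2n+(1-\epsilon^2)\delta^4q$. Lemma 2 gives (i) for small $\epsilon$.

### B. The Machine Does Not Halt

*1) Matchings.* We first show that every matching satisfies, with enhanced views,
$$\mathbb E\big[\dim(\mathcal V_\Xi\cap\mathcal V_X)-|\sigma(\mathcal I)\cap\mathcal J|\big]\le\delta^4n\Big(\frac{d-\lambda_1}2+O(\epsilon)\Big).\tag{17}$$
Input cells with no matched bit do not affect the intersection. Discard them, leaving $O(n)$ cells. The cells that are shown whole add $O(\delta^5n)$ to the expected dimension.

For ordinary views, the quantity in brackets is at most the dimension of the space of sets $\mathcal C$ of selected checks with $\partial\mathcal C\subseteq\sigma(\mathcal I)\cup\mathcal J$. This space is spanned by its connected members. Its expected dimension is therefore at most
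$$\sum_{\mathcal C\text{ connected}}\delta^{|\mathcal C|}(2\epsilon)^{|\partial\mathcal C|}.$$
There are $n\,O(1)^j$ connected sets of size $j$. Sets of size at least 5 contribute $O(\delta^5n)$. By (5), sets of size at most 3 contribute $O(\delta\epsilon^{10}n)=O(\epsilon\delta^4n)$. Sets of size 4 that are not closed also contribute $O(\epsilon\delta^4n)$. Lemma 2 bounds the number of closed ones, and (17) follows.

*2) Arbitrary laws.* Apply Lemma 5 to the $kn$ state bits and $kn'$ input bits, and put $E=\Xi\oplus X_{\sigma_U}$. Convexity and (7) give
$$\mathbb D(\Xi_{\mathcal I},X_{\mathcal J})=f(\epsilon,\epsilon)\le k\epsilon^2n-16\epsilon^2\Delta+O(\epsilon)\big(\mathbb D(\Xi)+\mathbb D(X)\big).\tag{18}$$

The rest of the divergence in (2) is the rank that the other shown forms add, as forms in $(\Xi,X)$, minus their conditional entropy given the selected bits. Lower-bound this entropy by conditioning also on $(U,E)$. All shown values are then affine functions of $X$.

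The selected bits now reveal $X_{\mathcal J_0}$, where $\mathcal J_0=\sigma_U(\mathcal I)\cup\mathcal J$. The other forms involve only a set $\mathcal J_1$ that contains each bit with probability $O(\delta)$, independently of $\mathcal J_0$. Their conditional entropy is at least the rank they add as forms in $X$, minus
$$\mathbb D(X_{\mathcal J_1\setminus\mathcal J_0}|X_{\mathcal J_0},U,E)\le O(\delta)\,\mathbb D(X|U,E)=O(\delta)\Delta .$$
Here we used Lemmas 1 and 5. The difference between the two added ranks is the bracket in (17). Therefore
$$\mathbb D(\text{enhanced views})\le k\epsilon^2n+\delta^4n\Big(\frac{d-\lambda_1}2+O(\epsilon)\Big)-\big(16\epsilon^2-O(\epsilon^3)\big)\Delta+O(\epsilon)\big(\mathbb D(\Xi)+\mathbb D(X)\big).$$
For a computably small $\epsilon$, this implies (2). ∎

## Appendix D: Proof of Lemma 4

### A. Tilted Divergence

Fix the law $P$ of a finite variable $G$. An *observation* is a channel $W$ from $G$ to a finite output $O$ that has a reference law $\nu$ of full support. Different observations are conditionally independent given $G$. For $\Lambda\ge2$, define
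$$\Psi(O)=\max_{\pi:\ \pi_G=P}\big\{D(\pi_O\|\nu)-\Lambda D(\pi\|PW)\big\}.$$
Thus the channel noise may be tilted, at a price of $\Lambda$ per bit. We have $\Psi(O)\ge\mathbb D(O)$, with equality when $W$ is deterministic.

Let $\pi^\circ$ be a maximizer. For a further observation $(W',O',\nu')$, put $\Gamma(O')=\Psi(O,O')-\Psi(O)$. Let $D^\circ(O')$ be $\mathbb D(O'|O)$ computed under $\pi^\circ W'$. Write $\varphi(x)=x\ln x-x+1$.

**Lemma 6.** With $R=1/\min\nu'$,
$$\Gamma(O')=\max_{\pi:\ \pi_G=P}\big\{D(\pi_{OO'}\|\pi^\circ_O\times\nu')-\Lambda D(\pi\|\pi^\circ W')\big\},\tag{19}$$
$$D^\circ(O')\le\Gamma(O')\le\Big(1+\frac{R^2}{\Lambda-1}\Big)D^\circ(O').\tag{20}$$

*Proof.* The maximizer has the same support as $PW$, since moving mass $t$ to a missing point gains at least $(\Lambda-1)t\log(1/t)-O(t)$. The first-order condition then says that $\log(\pi^\circ_O/\nu)-\Lambda\log(\pi^\circ/PW)$ is a function of $G$ alone. So the objective at any feasible $\pi$ equals $\Psi(O)+D(\pi_O\|\pi_O^\circ)-\Lambda D(\pi\|\pi^\circ)$. The chain rule gives (19). Taking $\pi=\pi^\circ W'$ gives the lower bound in (20).

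Let $s=1/(\Lambda-1)$. Let $x\le R$ be the density of $(\pi^\circ W')_{OO'}$ with respect to $\pi_O^\circ\times\nu'$, and take expectations under the latter law. Data processing and the Gibbs variational formula give $\Gamma(O')\le s^{-1}\log\mathbb E\,x^{1+s}$. Moreover,
$$x^{1+s}\le x+sx\ln x+\tfrac12s^2Rx\ln^2x,\qquad x\ln^2x\le(x-1)^2\le2R\varphi(x).$$
The upper bound follows. ∎

### B. A Tilted Form of Lemma 3

Choose an integer $\Lambda_0\ge2$ such that $R^2/(\Lambda_0-1)\le\delta^5$ for the view of any single cell. Apply Lemma 6 with $\Lambda=\Lambda_0$ to one view, with $O$ consisting of all other observations.

The pattern is empty with probability at least $1/2$, so $D^\circ(\text{view})\le\frac12D^\circ(\text{whole cell})$. Hence
$$\Gamma(\text{view})\le(1+\delta^5)D^\circ(\text{view})\le D^\circ(\text{enhanced view})\le\mathbb E_\omega\Gamma(O_\omega).$$
Here $O_\omega$ is the deterministic observation given by a fixed enhanced pattern $\omega$.

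Replace the views in this way, one at a time. At the end all observations are deterministic, so $\Psi(\text{views})\le\mathbb D(\text{enhanced views})$. By (2), every joint law $\pi$ of the views and of a variable $G$ that contains $(\Xi,X)$ satisfies
$$\mathbb D(\text{views})\le\gamma_0n+\tfrac12\mathbb D(\Xi)+\tfrac12\mathbb D(X)+\Lambda_0D(\pi\|\pi_GW).\tag{21}$$
Put $C_0=\Lambda_0+8+3\lceil\log(|\mathcal T|+1)\rceil$. This constant does not depend on $\ell$.

### C. Pruning One Channel Use

Now let $G=(F^N,\Xi^N,X^N)$ and $\lambda'=(c+1)/m$. Let $\mathcal L$ be a set of values of $G$ on which $F_t\ne0$. The *pruned* observation $\tilde Y'_t$ is generated like $Y_t'$ when $G\in\mathcal L$, and is drawn from $P_0'$ otherwise.

**Lemma 7.** One can compute $\Lambda\ge\Lambda_0+2$ and $m_0$ with the following property. For $m\ge m_0$, every $P$ and every observation $O$, there is a set $\mathcal L$ such that
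$$\Gamma(Y'_t)\le(1-\lambda')\big[\Gamma(\tilde Y_t')-c\,P(\mathcal L)\big]+\lambda'\,\Gamma(S_t).\tag{22}$$

*Proof.* We choose $\theta,\theta'\in(0,1)$, then $\Lambda$, and then $m_0$. Put $\Gamma_0=\Gamma(S_t)/m$. Call an output $o$ *marked* if $\pi^\circ(F_t\ne0|o)\ge\theta$. Let $a(g)=\pi^\circ(\text{marked}|g)$ and $a'(g)=\min\{1,a(g)/\theta'\}$. Define
$$\mathcal L=\{g:F_t\ne0,\ a(g)\ge\theta'\},\qquad y=\mathbb E\big[\mathbb 1\{F_t\ne0\}\,a'(G)\big].$$

*1) A lower bound on $\Gamma(S_t)$.* For each $g$ with $F_t\ne0$, raise the probability of a marked output from $a(g)$ to $a'(g)$. Keep the conditional laws on the marked outputs and on the unmarked outputs. The new law has divergence at most $y\log(1/\theta')$ from $\pi^\circ$.

Under the new law, a marked output gives $F_t\ne0$ a posterior probability $p\ge\theta$. The posterior of $S_t$ then has divergence at least $mp-1\ge(m-1/\theta)p$ from $\rho$. By (19),
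$$\Gamma(S_t)\ge\big(m-1/\theta-\Lambda\log(1/\theta')\big)y.$$
For large $m$ this gives $y\le(1+\frac1{4c})\Gamma_0\le2\Gamma_0$. The definitions also give
$$P(\mathcal L)\le y,\qquad\pi^\circ(\text{marked})\le y/\theta,\qquad\pi^\circ(\text{marked},F_t\ne0,G\notin\mathcal L)\le\theta'y.\tag{23}$$

*2) Unmarked outputs.* Let $q$ be the posterior of $S_t$ at an unmarked output, and let $W'$ be the channel to $Y'_t$. Then
$$qW'-P_0'=\sum_{s:\,F\ne0}\big(q(s)-\rho(s)\big)\big(W'(\cdot|s)-P'_0\big).$$
Hence $D(qW'\|P_0')\le C\sum_{s:F\ne0}(q(s)-\rho(s))^2$, with $C$ independent of $m$.

For these $s$ we have $q(s)\le\theta$ and $\rho(s)\le2^{-m}$. If $q\le2^{-m/2}$, then $\rho\varphi(q/\rho)\ge2^{m/2-1}(q-\rho)^2$. Otherwise $\rho\varphi(q/\rho)\ge mq/4$ for large $m$. In both cases, for large $m$,
$$(q-\rho)^2\le(4\theta/m)\,\rho\varphi(q/\rho).$$
So the unmarked outputs contribute at most $4C\theta D^\circ(S_t)/m\le4C\theta\Gamma_0$ to $D^\circ(Y_t')$. Choose $\theta$ so that this is at most $\Gamma_0/12$.

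*3) Marked outputs.* Let $\mathbb V$ denote total variation distance. By uniform continuity, there is a computable $C'\ge1$ such that
$$D(\mu\|P_0')\le D(\mu'\|P'_0)+\theta/48+C'\,\mathbb V(\mu,\mu')\quad\text{for all }\mu,\mu'.$$
Apply this to the conditional laws of $Y_t'$ and $\tilde Y'_t$. Their channels differ only when $F_t\ne0$ and $G\notin\mathcal L$. Take $\theta'=1/(48C')$. Then (23) and part 2 give
$$D^\circ(Y_t')\le D^\circ(\tilde Y_t')+\Gamma_0/6,\qquad D^\circ(Y'_t)\le C''\Gamma_0,$$
where $C''=\frac1{12}+\frac2\theta\log(1/\min P_0')$.

By (20), for large $\Lambda$ we have $\Gamma(Y_t')\le\Gamma(\tilde Y_t')+\Gamma_0/4$ and $\Gamma(Y_t')\le2C''\Gamma_0$. Consequently,
$$\Gamma(Y_t')-(1-\lambda')\big[\Gamma(\tilde Y'_t)-cP(\mathcal L)\big]\le\big(c+\tfrac12+2\lambda'C''\big)\Gamma_0 .$$
For large $m$ the right side is at most $(c+1)\Gamma_0=\lambda'\Gamma(S_t)$. ∎

Apply Lemma 7 for $t=1,\dots,N$ in turn, with $O$ consisting of all the other current observations. At step $t$, replace $Y_t'$ by $S_t$ with probability $\lambda'$, and by $\tilde Y_t'$ with its set $\mathcal L_t$ otherwise. Let $\mathcal R$ be the set of uses of the first kind.

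For $t\notin\mathcal R$, put $\tilde F_t=F_t$ if $G\in\mathcal L_t$, and $\tilde F_t=0$ otherwise. For fixed $\mathcal R$, the variables $\tilde F_t$ are functions of $G$. Let $L_{\mathcal R}$ be the expected number of nonzero $\tilde F_t$. Then
$$\mathbb D(Y^N)\le\Psi(Y^N)\le\mathbb E_{\mathcal R}\big[\Psi(S_{\mathcal R},\tilde Y)-cL_{\mathcal R}\big],\qquad\tilde Y=(\tilde Y'_{\mathcal R^c},Y''^N).\tag{24}$$

### D. Bounding the Pruned Observations

We show that, for each fixed $\mathcal R$,
$$\Psi(S_{\mathcal R},\tilde Y)\le\mathbb D(S_{\mathcal R})+\tfrac12\mathbb D(X^N|S_{\mathcal R})+cL_{\mathcal R}.\tag{25}$$

Take any $\pi$ in the definition of $\Psi$, and condition on a value of $S_{\mathcal R}$. The strings $\Xi_{\mathcal R^c}$ remain uniform, because $\Xi^N$ is uniform and independent of $F^N$. For this conditional law, let $L$ be the expected number of nonzero $\tilde F_t$, and let $\xi=D(\pi\|\pi_GW)$. It suffices to prove
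$$\mathbb D(\tilde Y)\le\tfrac12\mathbb D(X^N)+cL+\Lambda\xi.\tag{26}$$

*1) Queries.* Given $\tilde Y$, repeatedly query the first unqueried $\tilde F_t$ whose probability of being nonzero, given $\tilde Y$ and the previous answers, is at least $1/2$. Stop when there is none. Let $B$ record the positions and values of the nonzero answers.

The pair $(\tilde Y,B)$ determines the whole transcript. So for every position $t\notin B$,
$$\pi(\tilde F_t\ne0|\tilde Y,B)\le1/2.\tag{27}$$
The expected number of queries is at most $2L$. Given $G$, the record $B$ is a subset of a known set of expected size $L$. Hence
$$H(B|\tilde Y)\le2L\log(|\mathcal T|+1),\qquad H(B|G)\le L.\tag{28}$$
After conditioning on $B$, the average tilt is $\xi'=\xi+I(B;\tilde Y|G)\le\xi+L$.

*2) Positions in $B$.* Given $B$, the observations $\tilde Y'_B$ are type labels together with views of $\ell|B|$ state cells of known types. Also, $\mathbb D(\Xi_B|B)\le H(B)$ and $\mathbb D(X^N|B)\le\mathbb D(X^N)+H(B)$. So (21) gives
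$$\mathbb D(\tilde Y'_B,Y''^N|B)\le(\ell\gamma_0+\log|\mathcal T|)L+\tfrac12\mathbb D(X^N)+H(B)+\Lambda_0\xi'.\tag{29}$$

*3) Positions outside $B$.* Reveal the remaining $\tilde Y_t'$ in order. Given $B$ and everything revealed so far, write the law of $\tilde Y_t'$ as $(1-p)\mu_0+p\mu_1$, according to whether $\tilde F_t$ is zero or not.

Put $x=(1-p)\mu_0/P_0'$ and $x'=p\mu_1/P_0'$. By (27), $x'\le x$ pointwise. Therefore
$$\varphi(x+x')\le\varphi(x)+x'\ln(2x)\le2\varphi(x)+2x'.$$
Averaging under $P_0'$ gives
$$D\big((1-p)\mu_0+p\mu_1\,\|\,P_0'\big)\le2(1-p)D(\mu_0\|P_0')+6p .$$
When $\tilde F_t=0$, the untilted law of $\tilde Y'_t$ is $P_0'$. By convexity and the chain rule, the terms $(1-p)D(\mu_0\|P_0')$ therefore have expected sum at most $\xi'$. So these positions add at most $2\xi'+6L$ to (29).

Finally, $\mathbb D(\tilde Y)=\mathbb D(\tilde Y|B)-H(B)+H(B|\tilde Y)$, so the term $H(B)$ in (29) cancels. With (28),
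$$\mathbb D(\tilde Y)\le\tfrac12\mathbb D(X^N)+(\ell\gamma_0+C_0)L+(\Lambda_0+2)\xi .$$
This proves (26), and hence (25).

### E. Comparison with the Warden

By (24) and (25),
$$\mathbb D(Y^N)\le\mathbb D(S_{\mathcal R})+\tfrac12\mathbb D(X^N|S_{\mathcal R}),$$
where $\mathcal R$ has rate $\lambda'$. The warden's sample $\mathcal R^+$ has rate $\lambda$, and $\lambda'/\lambda=(c+1)/(c+2)\ge1/2$. By Lemma 1, and because conditioning increases divergence,
$$\mathbb D(Y^N)\le\frac{c+1}{c+2}\big[\mathbb D(S_{\mathcal R^+})+\mathbb D(X^N|S_{\mathcal R^+})\big]=\frac{c+1}{c+2}\,\mathbb D(Z^N).\qquad∎$$
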